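\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\GG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Discontinuity of bootstrap percolation on hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Open each vertex of a graph independently with probability $p$, and then repeatedly delete the open vertices with fewer than $k$ open neighbors. Sausset, Toninelli, Biroli and Tarjus predicted that on regular tilings of the hyperbolic plane the density of the surviving set jumps at the critical point. We prove this for every tiling and every $k$ for which no finite set can survive. We also show that the deletion time of a vertex has an exponential tail in the whole subcritical phase. Both results follow from a criterion for arbitrary monotone rules on unimodular transitive graphs, stated in terms of the number of lattice animals that nearly support themselves. For tiles with an even number of sides, we deduce that the Fredrickson--Andersen model has a positive spectral gap exactly when $p<p_c$.
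\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

Let $G=(V,E)$ be an infinite connected transitive graph of degree $d$, with a fixed vertex $o$, and let $k\le d$. A vertex $v$ of a set $S\subseteq V$ is {\bf supported} in $S$ if it has at least $k$ neighbors in $S$, and {\bf loose} in $S$ otherwise. A nonempty set without loose vertices is a {\bf core}. Declare each vertex {\bf open} with probability $p$, independently. Let $A_0$ be the set of open vertices, and obtain $A_{t+1}$ from $A_t$ by deleting its loose vertices. This is {\bf bootstrap percolation}: the complements of the sets $A_t$ grow by the $(d-k+1)$-neighbor rule. The limit $K=\bigcap_tA_t$ is the union of all open cores. We write
$$\theta_t(p)=\P(o\in A_t),\qquad \theta(p)=\P(o\in K),\qquad p_c=\inf\{p:\theta(p)>0\}.$$
The transition is {\bf discontinuous} if $\theta(p_c)>0$.

For $(m-2)(d-2)>4$, let $G_{m,d}$ be the graph of the tiling of the hyperbolic plane by regular $m$-gons, $d$ of them meeting at each vertex. Put
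$$k_0=2+\frac{2}{m-2}.$$
If $k<k_0$, then $G_{m,d}$ has finite cores: the boundary of a tile when $k\le2$, and a vertex together with its neighbors when $k=m=3$. In these cases $p_c=0$. Our main result covers all the other cases, and confirms the prediction of \cite{STBT}.

\begin{theorem}\label{main}
On $G_{m,d}$, with $k_0\le k\le d$, we have $\theta(p_c)>0$. Moreover, for every $p<p_c$ there are $c,C>0$ such that $\theta_t(p)\le Ce^{-ct}$ for all $t$.
\end{theorem}

Here $0<p_c<1$, except when $k=d$, or $m=3$ and $k=d-1$; see Lemma \ref{range}. The most delicate cases are those with $k=k_0$, namely $k=3$ for squares and $k=4$ for triangles. In these cases an infinite straight strip of tiles is a core. Thus cores need not branch, and branching is what causes the jump on a tree.

Theorem \ref{main} follows from a general criterion. Let $\Gamma$ be a closed, transitive, unimodular group of automorphisms of $G$. A {\bf monotone rule} assigns to each vertex $v$ a nonempty increasing family $\mathcal U_v$ of sets of neighbors of $v$, with $\mathcal U_{\gamma v}=\gamma\,\mathcal U_v$ for $\gamma\in\Gamma$. Now $v\in S$ is called supported in $S$ if the set $N_S(v)$ of its neighbors in $S$ belongs to $\mathcal U_v$. The other definitions are unchanged.

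\begin{definition}
Let $a_n(\epsilon)$ be the number of connected sets $S\ni o$ with $n$ vertices, at most $\epsilon n$ of which are loose in $S$. The {\bf growth constant} of the rule is
$$\mu=\inf_{\epsilon>0}\,\limsup_{n\to\infty}a_n(\epsilon)^{1/n}.$$
\end{definition}

\begin{theorem}\label{general}
Consider a monotone rule with no finite cores.
\begin{itemize}
\item[(i)] If $\mu p_c<1$, then $\theta(p_c)>0$.
\item[(ii)] If $p<p_c$ and $\mu p<1$, then $\theta_t(p)$ decays exponentially in $t$.
\end{itemize}
\end{theorem}

The strict inequality in (i) is needed. On the $d$-regular tree with $d\ge3$ and $k=2$ we have $\mu=d-1=1/p_c$ and $\theta(p_c)=0$. On the same tree with $k\ge3$, at least half of the vertices of any finite set are loose, so $\mu=0$. For tilings, the point is that straight strips have no entropy:

\begin{proposition}\label{growth}
On $G_{m,d}$, with $k_0\le k\le d$, there are no finite cores, and $\mu\le1$.
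\end{proposition}

The motivation of \cite{STBT} was the {\bf Fredrickson--Andersen model} \cite{FA} of the glass transition. In this Markov process each vertex $x$ resamples its state at rate one, becoming open with probability $p$, but only while it has fewer than $k$ open neighbors. Let $c_x$ be the indicator of this constraint, and let $\Var_x$ be the variance with respect to the state of $x$ alone. The {\bf spectral gap} is the largest $g\ge0$ such that
$$g\Var F\le\sum_{x\in V}\E[c_x\Var_xF]$$
for every function $F$ of finitely many vertices.

\begin{theorem}\label{gap}
Let $m$ be even, $3\le k\le d$ and $0<p<1$. The Fredrickson--Andersen model on $G_{m,d}$ has a positive spectral gap if and only if $p<p_c$.
\end{theorem}

We do not know whether the gap is positive for all $p<p_c$ when $m$ is odd; see Section \ref{open}.
\medskip

The jump on regular trees was found by Chalupa, Leath and Reich \cite{CLR}, using an exact recursion. On hypercubic lattices $p_c$ is always $0$ or $1$ \cite{Sch}. A sufficient condition for $p_c<1$ on non-amenable graphs was given in \cite{BPP}, where connected cores are called forts. The paper \cite{STBT} showed that $0<p_c<1$ for a large class of tilings. It argued for discontinuity from simulations, together with a conjecture about boundary conditions. The simulations of \cite{LS} suggested instead that the case $k=3$ behaves like ordinary percolation. Theorem \ref{main} rules this out on $G_{4,7}$, one of the lattices studied there; it does not apply to $k=3$ on $G_{3,7}$, which has finite cores. We know of no proof of discontinuity in the literature for any tiling with $p_c<1$. For the Fredrickson--Andersen model, positivity of the gap in the whole ergodic phase was proved in \cite{CMRT} for hypercubic lattices and in \cite{MT13} for trees. On hyperbolic lattices, \cite{DG} proves exponential convergence to equilibrium when $p$ is close to $0$.

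The first step of our proof cuts a sparse random set into finite pieces. The closest earlier results are the entropy inequality of Cs\'oka, Harangi and Vir\'ag \cite{CHV}, and the approximate hyperfiniteness of sparse factors of i.i.d., proved by Cs\'oka, Mester and Pete \cite{CMP} for free groups and by Fr\k{a}czyk \cite{Fr} for exact groups. For $k>k_0$ the jump could also be derived from \cite{CHV} or \cite{Fr}, combined with isoperimetry. These results do not exclude a sparse core made of long strips. That is done in Section \ref{transitive}.
\medskip

Before the proofs, we record a few simple facts. Every component of a core is a core. Hence, if there are no finite cores, then $p_c$ is at least the critical probability of site percolation, and so $p_c>0$.

\begin{lemma}\label{range}
On $G_{m,d}$, with $k_0\le k\le d$, we have $p_c=1$ if $k=d$, or if $m=3$ and $k=d-1$. In all other cases $p_c<1$.
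\end{lemma}

\begin{proof}
If $k=d$, one closed vertex causes the deletion of all vertices. If $m=3$ and $k=d-1$, two adjacent closed vertices do the same, one triangle at a time.

By \cite[Theorem 1.4]{BPP}, in our notation, $p_c<1$ holds on a $d$-regular graph whenever $\iota^*+2(d-k+1)>d$. Here $\iota^*$ is the anchored Cheeger constant, which is at least the edge Cheeger constant $\iota$. For $G_{m,d}$ it was shown in \cite{HJL} that $\iota^2=(d-2)^2-4(d-2)/(m-2)$. This gives $\iota>d-6$ for $m=3$, and $\iota>d-4$ for $m,d\ge4$, which covers the remaining cases.
\end{proof}

\begin{lemma}\label{survive}
Let $Y$ be a set of open vertices, and let $z\in Y$. If every vertex of $Y$ at graph distance less than $n$ from $z$ is supported in $Y$, then $z\in A_n$.
\end{lemma}

\begin{proof}
By induction on $i$, the vertices of $Y$ within distance $n-i$ of $z$ lie in $A_i$.
\end{proof}

\section{Sparse local sets}\label{sparse}

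In this section and the next, $G$ and $\Gamma$ are as in Theorem \ref{general}, and $\omega\in\{0,1\}^V$ is the indicator of $A_0$. A {\bf local set} is a $\Gamma$-equivariant function $B=B(\omega)\subseteq V$ such that the event $\{v\in B\}$ depends only on the vertices within some fixed distance of $v$. Its {\bf density} is $\P(o\in B)$. It is essential that the following bound does not involve that distance. Unlike \cite{CMP,Fr}, we do not need to control the size of the classes.

\begin{lemma}\label{cut}{\bf (Cutting Lemma)}
Let $0<p<1$, and let $B$ be a local set of density $\beta\in(0,1)$. Using extra randomness, one can partition $B$ into finite classes so that the joint law of $\omega$ and the partition is $\Gamma$-invariant, and for all $u,v\in V$,
$$\P(u,v\in B\text{ lie in different classes})\le\beta\,\eta_p(\beta),\qquad
\eta_p(\beta):=\sqrt\beta+\frac{6}{\sqrt{p(1-p)\log(1/\beta)}}.$$
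\end{lemma}

\begin{proof}
Order $V$ by i.i.d.\ uniform labels, independent of $\omega$, and condition on the order. Let $\mathcal F_x$ be generated by the states of the vertices before $x$. For an event $X$ of positive probability that depends on finitely many vertices, define the random vector
$$\xi_X(x)=\P(\omega_x=1\mid X,\mathcal F_x)-p,\qquad x\in V,$$
with $\xi_X(x)=0$ when $\P(X\mid\mathcal F_x)=0$. This is a discrete version of F\"ollmer's drift. It vanishes at the vertices on which $X$ does not depend. Write $X_v=\{v\in B\}$ and $\xi_v=\xi_{X_v}$, and let $\|\cdot\|$ be the norm of $\ell^2(V)$. Put $Y=X_u\cap X_v$. We may assume that $\P(Y)>0$.

First we show that $\xi_u$ and $\xi_v$ are close on $Y$. The relative entropy of $\P(\cdot\mid Y)$ with respect to $\P(\cdot\mid X_v)$ is $\log(\beta/\P(Y))$. By the chain rule, it also equals
$$\E\Bigl[\sum_xD\bigl(p+\xi_Y(x)\,\big\|\,p+\xi_v(x)\bigr)\,\Big|\,Y\Bigr],$$
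where $D(a\|b)$ is the relative entropy of two Bernoulli laws. Pinsker's inequality $D(a\|b)\ge2(a-b)^2$ gives
$$\E\bigl[\|\xi_Y-\xi_v\|^2;Y\bigr]\le\frac{\P(Y)}2\log\frac{\beta}{\P(Y)}\le\frac{\beta}{2e}.$$
The same holds for $u$, and therefore
\begin{equation}\label{close}
\E\bigl[\|\xi_u-\xi_v\|^2;Y\bigr]\le2\beta/e\le\beta.
\end{equation}

Next we show that $\xi_v$ is long on $X_v$. List in order the vertices $x_1,\dots,x_n$ on which $X_v$ depends, and put $L_j=\P(X_v\mid\omega_{x_1},\dots,\omega_{x_j})/\beta$. Then $L_j$ is obtained from $L_{j-1}$ by multiplying by $1+\xi_v(x_j)/p$ if $x_j$ is open, and by $1-\xi_v(x_j)/(1-p)$ otherwise. Hence
$$\E[L_j^2\mid\omega_{x_1},\dots,\omega_{x_{j-1}}]=L_{j-1}^2\Bigl(1+\frac{\xi_v(x_j)^2}{p(1-p)}\Bigr).$$
Since $\xi_v(x_j)$ is determined by $\omega_{x_1},\dots,\omega_{x_{j-1}}$, it follows that
$$\E\Bigl[L_n^2\exp\Bigl(-\frac{\|\xi_v\|^2}{p(1-p)}\Bigr)\Bigr]\le1.$$
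But $L_n=\1_{X_v}/\beta$. So, with $s=\frac12p(1-p)\log(1/\beta)$, we get
\begin{equation}\label{long}
\P(X_v,\ \|\xi_v\|^2\le s)\le\beta^{3/2}.
\end{equation}
Note also that $\xi_v\ne0$ on $X_v$, because there $L_n\ne L_0$.

For $v\in B$, consider the probability vector $\pi_v(x)=\xi_v(x)^2/\|\xi_v\|^2$. On $Y$, the Cauchy--Schwarz and triangle inequalities give
\begin{equation}\label{tv}
\|\pi_u-\pi_v\|_1\le2\,\Bigl\|\frac{\xi_u}{\|\xi_u\|}-\frac{\xi_v}{\|\xi_v\|}\Bigr\|\le\frac{4\|\xi_u-\xi_v\|}{\|\xi_v\|}.
\end{equation}
We now use the correlated sampling of \cite{KT}. Take an independent Poisson process of unit intensity on $V\times[0,1]\times[0,\infty)$. Each $v\in B$ selects, among the points $(x,y,\tau)$ with $y<\pi_v(x)$, the one with the smallest $\tau$. The vertices selecting the same point form a class. Classes are finite, because $x$ is within a fixed distance of $v$, and the construction is equivariant. The vertices $u$ and $v$ select different points only if the first point available to at least one of them is not available to both. This has conditional probability at most $\|\pi_u-\pi_v\|_1$. By \eqref{close}, \eqref{long} and \eqref{tv}, the probability in the lemma is at most
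$$\beta^{3/2}+\frac4{\sqrt s}\,\E\bigl[\|\xi_u-\xi_v\|;Y\bigr]\le\beta^{3/2}+\frac{4\beta}{\sqrt s}\le\beta\,\eta_p(\beta).\qedhere$$
\end{proof}

\section{General transitive graphs}\label{transitive}

If a sparse local set has few loose vertices, then so do most of its classes. We will exclude such sets by a union bound over lattice animals, a device used for bootstrap percolation in \cite[Section 4]{BPP}. The classes themselves may be too small for this bound to compete with the density, so we first glue them into larger ones.

\begin{lemma}\label{glue}{\bf (Gluing Lemma)}
Let $I\subset(0,1)$ be a compact interval with $\mu\max I<1$. There are $\epsilon,\delta\in(0,1)$ and $c,C>0$ such that the following holds for all $p\in I$ and $L\ge1$. Let $B\subseteq A_0$ be a local set of density $\beta\le\delta$. Suppose that every component of $B$ has at least $L$ vertices, and that
$$\P(o\in B\text{ and $o$ is loose in }B)\le\epsilon\beta.$$
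Then $\beta\le Ce^{-cL}$.
\end{lemma}

\begin{proof}
By the definition of $\mu$, we can choose $\epsilon,c,C$ so that
\begin{equation}\label{animals}
\sum_{n\ge L}a_n(8\epsilon)\,p^n\le\tfrac12Ce^{-cL}\qquad\text{for all }p\in I,\ L\ge1.
\end{equation}
Choose $\delta$ so that $d\,\eta_p(\delta)\le\epsilon$ for all $p\in I$. We may assume $\beta>0$. Partition $B$ by Lemma \ref{cut}, and split each class into its connected components; this separates no further pair of neighbors. Call a vertex of $B$ {\bf marked} if it is loose in $B$ or has a neighbor in another class. Then $\P(o\text{ is marked})\le2\epsilon\beta$. An unmarked vertex of $B$ is supported in its class, hence in any larger set. The marks stay fixed from now on.

We merge classes in rounds. In each round, every class tosses a fair coin. Every class with tails that is adjacent to some class with heads joins one such class, chosen uniformly. After any finite number of rounds, the classes are finite and connected, and the joint law is invariant. Let $S$ be the current class of $o$, on the event $o\in B$. While $|S|<L$, there is a class adjacent to $S$, so $S$ grows in the next round with conditional probability at least $1/4$. We can therefore stop after a deterministic number of rounds with
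$$\P(o\in B,\ |S|<L)\le\beta/4.$$

Let each marked vertex spread a unit of mass evenly over its class. By the Mass-Transport Principle \cite{BLPS}, the expected mass received by $o$ equals the expected mass sent by $o$, which is at most $2\epsilon\beta$. The mass received is the proportion of marked vertices in $S$. So Markov's inequality gives
$$\P(o\in B,\ S\text{ has more than }8\epsilon|S|\text{ marked vertices})\le\beta/4.$$
Thus, with probability at least $\beta/2$, the vertex $o$ lies in an open connected set of some finite size $n\ge L$ with at most $8\epsilon n$ loose vertices. Now apply \eqref{animals}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $I,\epsilon,\delta$ be as in Lemma \ref{glue}. We claim that
\begin{equation}\label{dichotomy}
\text{if $p\in I$ and $\theta(p)<\delta$, then $\theta_t(p)$ decays exponentially.}
\end{equation}
Take any $t$ large enough that $\theta_t(p)\le\delta$. Starting from time $3t$, we add the supporting vertices layer by layer. That is, put $B_0=A_{3t}$, and for $0\le j<2t$ let
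$$B_{j+1}=B_j\cup\{u\in A_{3t-j-1}:u\text{ has a neighbor in }B_j\}.$$
These are local sets, and $B_j\subseteq A_{3t-j}\subseteq A_t$. So their densities satisfy
$$\theta_{3t}(p)=\beta_0\le\beta_1\le\dots\le\beta_{2t}\le\delta.$$

A vertex of $B_j$ is supported in $A_{3t-j-1}$, and all its neighbors in that set belong to $B_{j+1}$. Hence it is supported in $B_{j+1}$. This has two consequences. First, the loose vertices of $B_{j+1}$ have density at most $\beta_{j+1}-\beta_j$. Second, a finite component of $B_j$ is not a core, so it has a loose vertex, which gains a new neighbor in $B_{j+1}$. Every component of $B_{j+1}$ contains a component of $B_j$, so by induction all components of $B_j$ have more than $j$ vertices.

Suppose that $\beta_j\ge(1-\epsilon)\beta_{j+1}$ for some $j$ with $t\le j<2t$. Then Lemma \ref{glue} applies to $B_{j+1}$ with $L=t$, and $\theta_{3t}(p)\le\beta_{j+1}\le Ce^{-ct}$. If there is no such $j$, then $\theta_{3t}(p)\le\beta_t\le(1-\epsilon)^t$. Since $\theta_t(p)$ is decreasing in $t$, this proves \eqref{dichotomy}.

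Part (ii) is trivial for $p=0$, and otherwise follows by taking $I=\{p\}$. Part (i) is trivial if $p_c=1$, since $\theta(1)=1$. Otherwise $0<p_c<1$, and we can take $I=[p_c,p']$ for some $p'>p_c$. For $p\in(p_c,p']$ we have $\theta(p)>0$, so \eqref{dichotomy} forces $\theta_t(p)\ge\theta(p)\ge\delta$ for all $t$. Each $\theta_t$ is a polynomial in $p$. Hence $\theta_t(p_c)\ge\delta$ for all $t$, and so $\theta(p_c)\ge\delta$.
\end{proof}

\section{Regular tilings}\label{tilings}

Let $G=G_{m,d}$ and $k_0\le k\le d$. A tile is {\bf full} in $S$ if all its vertices belong to $S$. For $v\in S$, let $\deg_S(v)=|N_S(v)|$, and let $f_S(v)$ be the number of full tiles at $v$. If $0<f_S(v)<d$, then the full tiles form arcs around $v$, and each arc uses one more edge at $v$ than it has tiles. Hence $f_S(v)\le\deg_S(v)-1$ whenever $f_S(v)<d$ and $\deg_S(v)\ge1$.

We call $v$ {\bf flat} in $S$ if $\deg_S(v)=k=k_0$ and $f_S(v)=k-1$. The full tiles at a flat vertex are then two consecutive squares or three consecutive triangles. We call them the {\bf fan} of $v$. The fan and the set $N_S(v)$ determine each other. For $k>k_0$, no vertex is flat.

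\begin{lemma}\label{flat}
Let $S$ be a finite nonempty set with $\lambda$ loose vertices. Then $\lambda\ge1$, and at most $3dm^2\lambda$ vertices of $S$ are not flat.
\end{lemma}

\begin{proof}
We use the combinatorial Gauss--Bonnet formula. Define the curvature
$$\kappa_S(v)=1-\frac{\deg_S(v)}2+\frac{f_S(v)}m.$$
It is at most $1$, and it is a multiple of $1/(2m)$. Suppose that $v$ is supported. If $f_S(v)=d$, then $\kappa_S(v)<0$, because $(m-2)(d-2)>4$. Otherwise $f_S(v)\le\deg_S(v)-1$, and so
\begin{equation}\label{curv}
\kappa_S(v)\le\frac{m-2}{2m}\bigl(k_0-\deg_S(v)\bigr)\le0,
\end{equation}
with $\kappa_S(v)=0$ only if $v$ is flat. Thus, in any set, a vertex that is neither loose nor flat has curvature at most $-1/(2m)$.

Next we fill the holes of $S$. Let $\Omega$ be the unbounded face of the induced plane graph $G[S]$, and let $S^+\supseteq S$ be the finite set of vertices outside $\Omega$. An edge running in $\Omega$ has an endpoint outside $S$, and that endpoint lies in $\Omega$. So $G[S^+]$ is exactly the part of $G$ outside $\Omega$, and its bounded faces are the tiles that are full in $S^+$. By Euler's formula, $\sum_{v\in S^+}\kappa_{S^+}(v)$ is the number of components of $S^+$, which is at least $1$.

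The vertices of $S^+\setminus S$ have all their $d$ neighbors in $S^+$, so they are neither loose nor flat there. Hence $S^+$ has at most $\lambda$ loose vertices. Summing the curvatures, we see that $\lambda\ge1$, and that at most $2m\lambda$ vertices of $S^+$ are neither loose nor flat in $S^+$. In particular, $|S^+\setminus S|\le2m\lambda$.

A vertex of $S$ that is flat in $S^+$ is also flat in $S$, unless it shares a tile with a vertex of $S^+\setminus S$. Therefore the number of vertices that are not flat in $S$ is at most $\lambda+2m\lambda+dm\cdot2m\lambda\le3dm^2\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
By Lemma \ref{flat}, there are no finite cores. If $k>k_0$, the lemma also gives $a_n(\epsilon)=0$ for $\epsilon<1/(3dm^2)$, so $\mu=0$.

Now let $k=k_0$. Call $v\in S$ {\bf straight} if $v$ and all vertices of $N_S(v)$ are flat. We claim that if $v$ is straight, then $N_S(v)$ determines $N_S(u)$ for every $u\in N_S(v)$. Suppose first that $vu$ is one of the two outer edges of the fan of $v$. Exactly one of the two tiles on $vu$ is full. So the fan of $u$ starts at the edge $uv$ with that tile, and it is determined. If $m=4$, it remains to treat the middle edge $vu$. Both squares on it are full, so they form the fan of $u$. If $m=3$, list $N_S(v)$ in order as $u_1,u_2,u_3,u_4$. The fan of $u_1$ starts with the triangle $vu_1u_2$, so it contains the other triangle on the edge $u_1u_2$. That triangle and the two triangles on $vu_2$ form the fan of $u_2$. The case of $u_3$ is symmetric, and the claim follows.

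Take a set $S$ counted by $a_n(\epsilon)$, with $\lambda$ loose vertices, so that $1\le\lambda\le\epsilon n$. List it as $v_1=o,v_2,\dots,v_n$ by breadth-first search, using a fixed order on $V$. Record the pair $(i,N_S(v_i))$ if $i=1$, or if the vertex from which $v_i$ was discovered is not straight. Here $N_S(v_i)$ is stored as a subset of the $d$ neighbors of $v_i$. By the claim, the search can be rerun from these records, so they determine $S$. By Lemma \ref{flat}, the number of records is at most $1+d(d+1)\cdot3dm^2\lambda\le C_1\epsilon n$, where $C_1=C_1(m,d)$. Hence
$$a_n(\epsilon)\le\sum_{i\le C_1\epsilon n}\binom ni2^{di}.$$
The exponential growth rate of the right side tends to $0$ with $\epsilon$, so $\mu\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The symmetry group of the tiling is discrete, hence unimodular, and it is transitive on the vertices. By Proposition \ref{growth}, we have $\mu p<1$ for all $p<1$. So Theorem \ref{general} gives the exponential decay, and it gives $\theta(p_c)>0$ if $p_c<1$. If $p_c=1$, then $\theta(p_c)=1$.
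\end{proof}

\noindent{\bf Remark 1.} In {\bf force-balance percolation}, a vertex $v$ is supported in $S$ if its edges to $N_S(v)$ do not fit into a closed angle of size $\pi$. Such a vertex has $\deg_S(v)\ge3$, and its curvature is negative. This is immediate if $f_S(v)=d$ or $f_S(v)\le\deg_S(v)-2$. If $f_S(v)=\deg_S(v)-1$, then the edges are consecutive, so $\deg_S(v)>1+d/2>k_0$, and \eqref{curv} applies. The proof of Lemma \ref{flat} now works with no flat vertices, and gives $\mu=0$. Hence Theorem \ref{main} holds for this rule on every $G_{m,d}$. On $G_{3,7}$, five neighbors always give support, so $p_c<1$ by Lemma \ref{range}. This confirms the discontinuity observed numerically in \cite{LS}.

\section{The Fredrickson--Andersen model}\label{FAmodel}

In this section $m$ is even and $3\le k\le d$. Draw $G_{m,d}$ in the upper half-plane, and let $\ell$ be the hyperbolic length of an edge. A {\bf wall} is the perpendicular bisector of an edge. Since $m$ is even, a wall leaves each tile that it enters through the midpoint of the opposite side. So it contains no vertex, and the reflection in it is a symmetry of the tiling that reverses every edge crossing it.

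\begin{lemma}\label{walls}
Each vertex $v$ has at most two neighbors $u$ with $\Im u\ge\Im v$. Moreover, $v$ lies beneath a wall that is a semicircle of Euclidean radius at most $C_0\Im v$, where $C_0=C_0(m,d)$.
\end{lemma}

\begin{proof}
Consider the ideal boundary of the closed half-plane beyond the bisector of an edge $vu$. Seen from $v$, it consists of the directions within angle $\alpha$ of the edge, where $\alpha<\pi/2$ is the angle of parallelism:
$$\sin\alpha=\frac1{\cosh(\ell/2)}=\frac{\sin(\pi/d)}{\cos(\pi/m)}.$$
Thus $\alpha>\pi/d$. Also $\alpha<2\pi/d$. This is clear for $d\le4$, and for $d\ge5$ we have $\sin\alpha\le\sqrt2\sin(\pi/d)<\sin(2\pi/d)$.

The inequality $\Im u\ge\Im v$ says that $\infty$ belongs to this boundary arc, that is, the edge $vu$ makes an angle at most $\alpha$ with the upward direction. This holds for at most two edges. On the other hand, some edge makes an angle at most $\pi/d<\alpha$ with the upward direction. Its bisector is a semicircle passing above $v$. The ratio of its radius to $\Im v$ is a continuous function of the angle on $[0,\pi/d]$, hence is bounded.
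\end{proof}

Fix a total order $\prec$ on $V$ such that $u\prec v$ whenever $\Im u>\Im v$. The next lemma is a case of the constrained Poincar\'e inequality of Martinelli and Toninelli \cite[Section 2]{MT19}. It is stated there for hypercubic lattices, so we include a proof.

\begin{lemma}\label{poincare}
For each $x\in V$, let $\GG_x$ be an event depending on a finite set $\Delta_x\subseteq\{z:z\succ x\}$. Suppose that $\P(\GG_x^c)\le\epsilon$ for all $x$, that each vertex lies in at most $M$ of the sets $\Delta_x$, and that $\epsilon(M+1)\le1/8$. Then every function $F$ of finitely many vertices satisfies
$$\Var F\le4\sum_x\E[\1_{\GG_x}\Var_xF].$$
\end{lemma}

\begin{proof}
Expand $F=\sum_T\hat F(T)\chi_T$ in the orthonormal basis $\chi_T=\prod_{y\in T}(\omega_y-p)/\sqrt{p(1-p)}$. Put $w_x=\sum_{\max T=x}\hat F(T)^2$, so that $\Var F=\sum_xw_x$.

Fix $x$, and let $h=\sum_{T\ni x}\hat F(T)\chi_{T\setminus\{x\}}$, so that $h^2=\Var_xF$. Let $\E'$ be the conditional expectation given the vertices before $x$. Let $\tilde h$ be the conditional expectation of $h$ given these vertices and $\Delta_x$. Then
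$$\E(\E'h)^2=w_x\qquad\text{and}\qquad\E(\tilde h-\E'h)^2\le\sum_{z\in\Delta_x}w_z,$$
since every $T$ contributing to $\tilde h-\E'h$ has its maximum in $\Delta_x$. As $\GG_x$ is independent of the vertices before $x$,
$$\P(\GG_x)\,\E'h=\E'[\1_{\GG_x}h]-\E'\bigl[(\1_{\GG_x}-\P(\GG_x))(\tilde h-\E'h)\bigr].$$
Squaring and using Cauchy--Schwarz, we get
$$(1-\epsilon)^2w_x\le2\,\E[\1_{\GG_x}\Var_xF]+2\epsilon\sum_{z\in\Delta_x}w_z.$$
Sum this over $x$, and note that $(1-\epsilon)^2-2\epsilon M\ge1/2$.
\end{proof}

For a large number $R$, let
$$\Delta_x=\{z\in V:\ z\succ x,\ |\Re z-\Re x|\le R\Im x,\ \Im z\ge e^{-R}\Im x\}.$$
Run the deletion process in $\Delta_x$, treating all other vertices as permanently open. What remains is the largest open set $Z\subseteq\Delta_x$ in which every vertex has at least $k$ neighbors in $Z\cup\Delta_x^c$. Let $\GG_x$ be the event that $x$ has fewer than $k$ neighbors in $Z\cup\Delta_x^c$. Theorem \ref{main} does not apply to $Z$ directly, since $Z$ may lean on the permanently open vertices near $x$. We get rid of them by a reflection.

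\begin{lemma}\label{reflect}{\bf (Reflection Lemma)}
If $0<p<p_c$, then $\P(\GG_x^c)\le Ce^{-c\sqrt R}$, where $c,C>0$ do not depend on $x$ or $R$.
\end{lemma}

\begin{proof}
By translating and scaling, we may assume $x=i$. We take $R$ large, and all constants may depend on $m,d,k,p$. Put $b=1/(2C_0)$.

Suppose that $\GG_x$ fails. Since $k\ge3$, Lemma \ref{walls} shows that every vertex of $Z\cup\{x\}$ has a strictly lower neighbor in $Z\cup\Delta_x^c$. Follow such neighbors from $x$, and stop at the first vertex $z$ with $\Im z<b$ or $|\Re z|>R/2$. Each step changes the real part by less than $e^\ell$, and divides the imaginary part by at most $e^\ell$. So all vertices of the path after $x$ lie in $\Delta_x$, hence in $Z$. The path does stop, since $\Delta_x$ is finite.

If $\Im z\ge b$, then an open path travels a horizontal distance $R/2-O(1)$ in the strip $b\le\Im\le1$. Cut the strip into rectangles of width $e^\ell$. Each contains $O(1)$ vertices, so it has no open vertex with probability bounded away from $0$, independently of the others. The path cannot skip a rectangle, so this case has probability $O(e^{-cR})$.

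Otherwise, $Z$ contains one of the $O(R)$ vertices $z$ with $be^{-\ell}\le\Im z<b$ and $|\Re z|\le R/2+e^\ell$. Fix such a $z$. It suffices to show that $\P(z\in Z)=O(e^{-c\sqrt R})$.

By Lemma \ref{walls}, $z$ lies beneath a wall $W$ of radius at most $1/2$. Let $H$ be the set of vertices beneath $W$, and let $\sigma$ be the reflection in $W$. Let $n=\lfloor R/(4\ell)\rfloor$, and let $D$ be the graph ball of radius $n$ around $z$. All vertices of $D$ have imaginary part at least $e^{-R/2}$, so $H\cap D\subseteq\Delta_x$. Let $\Sigma$ be the set of those $y\in H\cap D$ that are adjacent to $\sigma y$. Split it into
$$\Sigma_1=\{y\in\Sigma:\Im y\ge e^{-\sqrt R}\}\qquad\text{and}\qquad\Sigma_2=\Sigma\setminus\Sigma_1.$$
The vertices of $\Sigma$ are at hyperbolic distance $\ell/2$ from $W$. For $t\ge1$, the part of $W$ above height $e^{-t}$ has hyperbolic length $O(t)$. Hence $|\Sigma_1|=O(\sqrt R)$ and $|\Sigma_2|=O(R)$.

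For $y\in\Sigma_2$, the graph ball of radius $j=\lfloor\sqrt R/(2\ell)\rfloor$ around $y$ lies in $\Delta_x$. So $y\in Z$ implies $y\in A_j$, by Lemma \ref{survive}, and
\begin{equation}\label{deep}
\P(Z\cap\Sigma_2\ne\emptyset)\le O(R)\,\theta_j(p).
\end{equation}

For $Q\subseteq\Sigma_1$, let $\mathcal E_Q$ be the event that there is an open set $Y\subseteq H$ such that $z\in Y$, $Y\cap\Sigma=Q$, and every $y\in Y$ at distance less than $n$ from $z$ has at least $k$ neighbors in $Y\cup\sigma Q$. The only possible neighbor of $y\in H$ outside $H$ is $\sigma y$. So if $z\in Z$ and $Z\cap\Sigma=Q$, then $\mathcal E_Q$ holds, with $Y=Z\cap H$.

Suppose that $\mathcal E_Q$ holds both for $\omega$ and for its reflection, with witnesses $Y$ and $Y'$. Then $Y\cup\sigma Y'$ is open in $\omega$, and it contains $Q\cup\sigma Q$. The map that is the identity on $H$ and equals $\sigma$ off $H$ does not increase graph distances. So if $y'\in Y'$ and $\sigma y'$ is at distance less than $n$ from $z$, then so is $y'$. It follows that every vertex of $Y\cup\sigma Y'$ at distance less than $n$ from $z$ is supported in this set. By Lemma \ref{survive}, $z\in A_n$. The two events depend on the disjoint sets $H$ and $\sigma H$, and have the same probability. Therefore $\P(\mathcal E_Q)^2\le\theta_n(p)$. Summing over $Q$ and using \eqref{deep},
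$$\P(z\in Z)\le O(R)\,\theta_j(p)+2^{O(\sqrt R)}\,\theta_n(p)^{1/2}.$$
By the exponential decay in Theorem \ref{main}, this is $O(e^{-c\sqrt R})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Suppose $p\ge p_c$, and start the process from $\P$, which is stationary. No vertex of $K$ can ever change its state. So, by Theorem \ref{main}, $o$ stays open forever with positive probability. A positive gap would make the process ergodic, and then $o$ would be open only a fraction $p<1$ of the time. Hence the gap is zero.

Now let $p<p_c$. If $z\in\Delta_x$, then $\Im z\le\Im x\le e^R\Im z$ and $|\Re x-\Re z|\le R\Im x$. For fixed $z$, this region of points $x$ can be covered by $O(R^2)$ sets of bounded hyperbolic diameter. So each vertex lies in $O(R^2)$ of the sets $\Delta_x$. By Lemma \ref{reflect}, we can fix $R$ so large that Lemma \ref{poincare} applies.

Let $\omega\in\GG_x$. Close the open vertices of $\Delta_x\setminus Z$ one at a time, in the order of their deletion. Then flip $x$, and reopen those vertices in the reverse order. Every one of these flips satisfies the constraint, because the deletion process counted all vertices outside $\Delta_x$, including $x$, as open. This path of configurations changes only vertices of $\Delta_x\cup\{x\}$, a set whose size is bounded uniformly in $x$. So its length is bounded, the probabilities of the configurations along it differ by bounded factors, and each flip is used by boundedly many $\omega$. By Cauchy--Schwarz,
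$$\E[\1_{\GG_x}\Var_xF]\le C(R,p)\sum_{y\in\Delta_x\cup\{x\}}\E[c_y\Var_yF].$$
Summing over $x$ and applying Lemma \ref{poincare}, we see that the gap is positive.
\end{proof}

\section{Concluding remarks and open problems}\label{open}

\noindent{\bf Behavior near the critical point.} The simulations of \cite{STBT} also indicate a diverging scale at $p_c$. Theorem \ref{main} gives a weak form of this. The event $\{o\in A_t\}$ depends on at most $d^{t+1}$ vertices, so for $p<p_c$ the standard coupling yields
$$\theta_t(p)\ge\theta(p_c)-(p_c-p)\,d^{t+1}.$$
Hence the mean deletion time $\sum_t\theta_t(p)$, which is finite for $p<p_c$, is at least of order $\log(1/(p_c-p))$. {\it Does it diverge like a power of $p_c-p$? Does $\theta$ have a square-root singularity at $p_c$, as it does on regular trees for $3\le k<d$?}
\medskip

\noindent{\bf Tiles with an odd number of sides.} For odd $m$, the first paragraph of the proof of Theorem \ref{gap} still shows that the gap vanishes for $p\ge p_c$. However, walls now pass through vertices. A vertex on a wall can lose its support when one side is replaced by the mirror image of the other, so our proof of the Reflection Lemma fails. {\it Is the gap positive for all $p<p_c$ when $m$ is odd?}

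\end{document}
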